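\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{The Density Controls Blow-up for the 2D Inhomogeneous Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the breakdown of smooth finite-energy solutions to the two-dimensional
inhomogeneous incompressible Euler equations without vacuum. It is shown that a
solution stays smooth as long as $\int_0^t\|\Delta\rho\|_{L^\infty}\dd t'$ is
finite, where $\rho$ is the density. Nothing is assumed on the growth of the
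velocity or the pressure, and the data and the density ratio may be arbitrarily
large. This answers a question of Fanelli, who asked whether a single scalar
quantity controls blow-up. We also obtain a scale-invariant lower bound for the
blow-up rate of $\Delta\rho$, and extend the criterion from $L^\infty$ to
$\dot B^0_{\infty,\infty}$.
\end{abstract}

\section{Introduction}

An ideal incompressible fluid with variable density in the plane is governed by
the initial value problem
\begin{equation}\label{eq}
\left\{
\begin{array}{l}
\rho_t+u\cdot\nabla\rho=0,\\
\rho(u_t+u\cdot\nabla u)+\nabla p=0,\\
\dv u=0,\\
\rho(x,0)=\rho_0(x),\quad u(x,0)=u_0(x),
\end{array}\right.
\end{equation}
with $x\in\R^2$ and $t>0$. The unknowns are the density $\rho$, the velocity $u$
and the pressure $p$. We always assume that
\begin{equation}\label{data}
0<\rho_*\leqslant\rho_0\leqslant\rho^*,\qquad \nabla\rho_0\in H^{s-1},\qquad
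u_0\in H^s,\qquad \dv u_0=0,\qquad s>3,
\end{equation}
where $\rho_*$ and $\rho^*$ are constants.

The local well-posedness of these equations is known in many settings (see
\cite{BV,CL,D,DF}). If $\rho$ is constant, the vorticity
$\omega=\partial_1u_2-\partial_2u_1$ is transported and the solution is global.
For variable density, C\'ordoba, La\'{\i}n-Sanclemente and Mart\'{\i}nez-Zoroa
\cite{CLM} constructed singularities in the presence of a force, and blow-up of
smooth solutions without force is reported in the recent preprint \cite{BU}.

Several continuation criteria are available. Those of Danchin \cite{D} and
Danchin and Fanelli \cite{DF} involve both the velocity and the pressure. Bae, Lee
and Shin \cite{BLS} removed the pressure and showed that the solution extends
beyond a time $T$ if
\[
\int_0^T\|\nabla u\|_{L^\infty}\dd t<\infty
\]
(see also \cite{BF}). Fanelli \cite{F} then proved that in two dimensions it is
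enough to have
\[
\int_0^T\|\nabla^\perp\rho\cdot\nabla u\|_{L^\infty}\dd t<\infty,
\]
and left open whether the control of one scalar quantity suffices, as it does in
the Beale--Kato--Majda theorem \cite{BKM} (see \cite[Remark 1.5]{F}). Pan \cite{P}
obtained a conditional result in terms of $\curl(\rho u)$, as a by-product of
lifespan estimates for nearly constant densities. All of these conditions contain
derivatives of the velocity. To our knowledge, it was not known whether the
velocity could blow up while the density stays smooth.

Our purpose is to exclude this possibility. For the inviscid Boussinesq equations,
a criterion in terms of the transported scalar alone is classical \cite{CN},
because the source of vorticity is a derivative of that scalar. In \eqref{eq},
gravity is replaced by the acceleration of the fluid, which is quadratic in $u$.
Even for a smooth density, the direct estimate gives only the Riccati inequality
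\[
\frac{\dd}{\dd t}\|\omega\|_{L^2}\leqslant C\|\nabla\rho\|_{L^\infty}\|\omega\|_{L^2}^2 .
\]
We use two cancellations to remove one power of $\|\omega\|_{L^2}$. The first
says that the leading part of the enstrophy production is the integral of a
Jacobian when $\nabla\log\rho$ is frozen. The second appears after we subtract
$\int\nabla\log\rho\cdot(u\cdot\nabla u)\,\dd x$ from the enstrophy, and it lets us
replace the Hessian of the density by its Laplacian without a logarithmic loss.
Both are applied to a heat kernel regularization of the density. Once
$\omega$ is bounded in $L^2$, we estimate it in $L^q$ and then in $L^\infty$ along
particle trajectories. The combination of $L^1$ kernel bounds with this passage
from $L^2$ to $L^\infty$ was used for the MHD equations with magnetic diffusion by
Jiu and Zhao \cite{JZ}.

Let $T^*\in(0,\infty]$ denote the maximal existence time of the $H^s$ solution.
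Our results are the following.

\begin{theorem}\label{thm1}
Assume \eqref{data}. There are positive constants $C_0$ and $c_0$, depending only
on $\rho_*$ and $\rho^*$, such that the solution of \eqref{eq} satisfies
\begin{equation}\label{main}
\|\omega(t)\|_{L^2}\leqslant 2\|\omega_0\|_{L^2}
\exp\Big(C_0\|u_0\|_{L^2}\int_0^t\|\Delta\rho\|_{L^\infty}\dd t'\Big),
\qquad 0\leqslant t<T^*.
\end{equation}
If $T^*<\infty$, then $\int_0^{T^*}\|\Delta\rho\|_{L^\infty}\dd t=\infty$, and more
precisely
\begin{equation}\label{rate}
\limsup_{t\uparrow T^*}\frac{1}{|\log(T^*-t)|}\int_0^t\|\Delta\rho\|_{L^\infty}\dd t'
\geqslant\frac{c_0}{\|u_0\|_{L^2}} .
\end{equation}
In particular,
$\limsup_{t\uparrow T^*}(T^*-t)\|\Delta\rho(t)\|_{L^\infty}\geqslant c_0/\|u_0\|_{L^2}$.
\end{theorem}

\begin{theorem}\label{thm2}
Assume \eqref{data}. If $T^*<\infty$, then
\[
\int_0^{T^*}\|\Delta\rho\|_{\dot B^0_{\infty,\infty}}\dd t=\infty .
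\]
\end{theorem}

\begin{remark}
Since $\dot H^1\subset BMO\subset\dot B^0_{\infty,\infty}$ in the plane, blow-up
forces $\int_0^{T^*}\|\nabla^3\rho\|_{L^2}\dd t=\infty$. Thus the Sobolev norm
$\|\nabla\rho\|_{H^{s-1}}$ is itself unbounded at every finite blow-up time.
Theorem \ref{thm2} is the counterpart of the Besov form of the Beale--Kato--Majda
criterion due to Kozono, Ogawa and Taniuchi \cite{KOT}.
\end{remark}

\begin{remark}
For all $\lambda,\mu>0$, the equations are invariant under
\[
(\rho,u)(x,t)\mapsto(\rho,\mu u)(\lambda x,\lambda\mu t),
\]
and so is the quantity $\|u_0\|_{L^2}\int\|\Delta\rho\|_{L^\infty}\dd t$. This is why
two derivatives of $\rho$ appear. We do not decide whether a bound on
$\nabla\rho$ alone, or on $\omega$ alone, prevents blow-up.
\end{remark}

\section{Preliminaries}

Integrals without limits are over $\R^2$, and repeated indices are summed. For
vector fields we write $v\times w=v_1w_2-v_2w_1$ and
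$\curl v=\partial_1v_2-\partial_2v_1$. Unless stated otherwise, $C$ depends only
on $\rho_*$ and $\rho^*$.

We begin with the heat kernel $h_\tau(x)=(4\pi\tau)^{-1}e^{-|x|^2/4\tau}$. For every
integer $l\geqslant0$ it satisfies
\begin{equation}\label{kernel}
\|\nabla^lh_\tau\|_{L^1}\leqslant C_l\,\tau^{-l/2}.
\end{equation}
For $f\in L^\infty$, put $f_\tau=h_\tau*f$ and
\[
[f]=\sup_{\tau>0}\tau^{1/2}\|\nabla f_\tau\|_{L^\infty}.
\]
By \eqref{kernel} we have $[f]\leqslant C\|f\|_{L^\infty}$. Moreover, $[f]$ is
equivalent to $\|\nabla f\|_{\dot B^{-1}_{\infty,\infty}}$, and hence to
$\|f\|_{\dot B^0_{\infty,\infty}}$ (see \cite[Theorem 2.34]{BCD}).

\begin{lemma}\label{heat}
Let $f\in W^{2,\infty}(\R^2)$. Then
\begin{align}
\|\nabla(f-f_\tau)\|_{L^\infty}&\leqslant C\tau^{1/2}[\Delta f],&&\tau>0,\label{h1}\\
\|\nabla^2f_\tau\|_{L^\infty}&\leqslant C\|f\|_{L^\infty}+C[\Delta f]\log(1/\tau),
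&&0<\tau\leqslant1,\label{h2}\\
\|\nabla^3f_\tau\|_{L^\infty}&\leqslant C\tau^{-1/2}[\Delta f],&&\tau>0,\label{h3}\\
\|\nabla f\|_{L^\infty}^2&\leqslant C\|f\|_{L^\infty}[\Delta f].\label{h4}
\end{align}
\end{lemma}

\begin{proof}
Since $\partial_rf_r=h_{r/2}*(\Delta f)_{r/2}$, it follows from \eqref{kernel} that
\[
\|\nabla^l\partial_rf_r\|_{L^\infty}
\leqslant C\|\nabla^{l-1}h_{r/2}\|_{L^1}\|\nabla(\Delta f)_{r/2}\|_{L^\infty}
\leqslant Cr^{-l/2}[\Delta f],\qquad l=1,2,3.
\]
We also have $\|\nabla^lf_r\|_{L^\infty}\leqslant Cr^{-l/2}\|f\|_{L^\infty}$. Integration
in $r$ over $(0,\tau)$ for $l=1$, over $(\tau,1)$ for $l=2$ and over
$(\tau,\infty)$ for $l=3$ gives \eqref{h1}--\eqref{h3}. Finally,
\[
\|\nabla f\|_{L^\infty}\leqslant C\tau^{-1/2}\|f\|_{L^\infty}+C\tau^{1/2}[\Delta f]
\]
for all $\tau>0$, and \eqref{h4} follows by minimizing in $\tau$.
\end{proof}

The next lemma collects the facts that we need from the local theory
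\cite{D,BLS,BF}. It is the case $B^s_{2,2}=H^s$ of \cite[Theorem 1.1 and
Proposition 1.2]{F}.

\begin{lemma}\label{local}
Under \eqref{data}, problem \eqref{eq} has a unique maximal solution with
$\rho_*\leqslant\rho\leqslant\rho^*$ and
\[
\nabla\rho\in C([0,T^*);H^{s-1}),\qquad u,\nabla p\in C([0,T^*);H^s).
\]
If $T^*<\infty$, then $\int_0^{T^*}\|\nabla u\|_{L^\infty}\dd t=\infty$.
\end{lemma}

As $s>3$, this regularity justifies all the computations below, and
$\rho(t)\in W^{2,\infty}$. We introduce
\[
D=\partial_t+u\cdot\nabla,\qquad \sigma=\log\rho,\qquad a=Du=-\frac{\nabla p}{\rho},
\qquad M=(\partial_ju_i)_{i,j},
\]
together with
\[
U=\|u_0\|_{L^2},\qquad Z(t)=\|\omega\|_{L^2}=\|\nabla u\|_{L^2},\qquad
K(t)=\|\nabla\sigma\|_{L^\infty}.
\]
The energy $\int\rho|u|^2\dd x$ is conserved, so that
\begin{equation}\label{energy}
\|u(t)\|_{L^2}\leqslant CU.
\end{equation}
If $u_0=0$, the solution is stationary. We therefore assume $U>0$, and then
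$Z(t)>0$ for all $t<T^*$.

Taking the divergence of $a=Du$ and the curl of $a=-\nabla p/\rho$, we find
\begin{equation}\label{divcurl}
\dv a=\dv(u\cdot\nabla u)=\operatorname{tr}M^2=-2\det M,\qquad
\curl a=a\times\nabla\sigma .
\end{equation}
Since $M$ is a traceless $2\times2$ matrix, the Cayley--Hamilton theorem gives
\begin{equation}\label{CH}
M^2=\tfrac12(\dv a)\,I.
\end{equation}
The vorticity obeys
\begin{equation}\label{vort}
D\omega=a\times\nabla\sigma .
\end{equation}

\begin{lemma}\label{acc}
For $0\leqslant t<T^*$ we have
\begin{equation}\label{a2}
\|a\|_{L^2}\leqslant CZ^2,\qquad \Big|\frac{\dd Z}{\dd t}\Big|\leqslant CKZ^2 .
\end{equation}
\end{lemma}

\begin{proof}
Wente's inequality \cite{W} (see also \cite{CLMS}) states that
\[
\Big|\int\varphi\det\nabla v\,\dd x\Big|\leqslant C\|\nabla\varphi\|_{L^2}\|\nabla v\|_{L^2}^2,
\qquad \varphi\in C_c^\infty(\R^2),\quad v\in H^1(\R^2;\R^2).
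\]
By \eqref{divcurl}, this means that
$|\int(u\cdot\nabla u)\cdot\nabla\varphi\,\dd x|\leqslant CZ^2\|\nabla\varphi\|_{L^2}$.
Gradients of test functions are dense among the gradient fields in $L^2$, so we may
replace $\nabla\varphi$ by $\nabla p$. Since $u_t\in L^2$ is divergence free,
\[
\int\frac{|\nabla p|^2}{\rho}\,\dd x=-\int(u\cdot\nabla u)\cdot\nabla p\,\dd x
\leqslant CZ^2\|\nabla p\|_{L^2}.
\]
This proves the first bound. The second follows from it and the $L^2$ estimate for
\eqref{vort}.
\end{proof}

For any vector field $w$ there is the pointwise identity
\begin{equation}\label{point}
\omega\,(a\times w)=w\cdot(a\cdot\nabla u)-a\cdot(w\cdot\nabla u).
\end{equation}
The following lemma contains the first cancellation. After integration, each term
on the right of \eqref{point} is expressed through $\nabla w$ and $\curl a$.

\begin{lemma}\label{cancel}
Let $w\in W^{1,\infty}(\R^2;\R^2)$. Then
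\begin{align}
\int w\cdot(a\cdot\nabla u)\,\dd x
&=-\int\partial_jw_i\,u_ia_j\,\dd x+\frac23\int\partial_jw_i\,u_i(u\cdot\nabla u)_j\,\dd x,
\label{I1}\\
\int a\cdot(w\cdot\nabla u)\,\dd x
&=\int\Big(\partial_jw_i\,a_iu_j-(\dv w)\,a\cdot u-(w\times u)\curl a\Big)\dd x .
\label{I2}
\end{align}
\end{lemma}

\begin{proof}
Set $J=\int(w\cdot u)\dv a\,\dd x$. An integration by parts shows that
\[
\int w\cdot(a\cdot\nabla u)\,\dd x=-\int\partial_jw_i\,u_ia_j\,\dd x-J.
\]
In $J$ we substitute $\dv a=\dv(u\cdot\nabla u)$, integrate by parts, and use
$u\cdot\nabla u=Mu$ and \eqref{CH}. The result is
\begin{align*}
J&=-\int\partial_jw_i\,u_i(u\cdot\nabla u)_j\,\dd x-\int w\cdot M^2u\,\dd x\\
&=-\int\partial_jw_i\,u_i(u\cdot\nabla u)_j\,\dd x-\frac12J .
\end{align*}
Solving for $J$ gives \eqref{I1}. Next,
\[
\int a\cdot(w\cdot\nabla u)\,\dd x=-\int(\dv w)\,a\cdot u\,\dd x-\int w_iu_j\partial_ia_j\,\dd x .
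\]
Here $w_iu_j\partial_ia_j=w_iu_j\partial_ja_i+(w\times u)\curl a$, while
$\int w_iu_j\partial_ja_i\,\dd x=-\int\partial_jw_i\,a_iu_j\,\dd x$ because
$\dv u=0$. This proves \eqref{I2}.
\end{proof}

\section{The Proof of Theorem \ref{thm1}}

Write $A(t)=\|\Delta\rho\|_{L^\infty}$. From \eqref{h4} and
$\Delta\sigma=\rho^{-1}\Delta\rho-|\nabla\sigma|^2$ we get
\begin{equation}\label{KA}
K^2+\|\Delta\sigma\|_{L^\infty}\leqslant CA .
\end{equation}
We proceed in five steps.

\medskip
\noindent Step 1: An estimate for the corrected enstrophy.

Define
\[
P(t)=\int\nabla\sigma\cdot(u\cdot\nabla u)\,\dd x .
\]
We claim that, with $C_1$ and $C$ depending only on $\rho_*$ and $\rho^*$,
\begin{equation}\label{corrected}
|P|\leqslant C_1UKZ,\qquad
\Big|\frac{\dd}{\dd t}\big(Z^2-2P\big)\Big|\leqslant CUAZ^2 .
\end{equation}
The first inequality follows from \eqref{energy}. For the second, let
$g=\nabla\sigma$. Then $Dg=-M^Tg$ and
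\[
D(u\cdot\nabla u)=a\cdot\nabla u+u\cdot\nabla a-M^2u .
\]
Together with \eqref{CH}, these equations yield
\[
\frac{\dd P}{\dd t}
=\int\Big(g\cdot(a\cdot\nabla u)+g\cdot(u\cdot\nabla a)-(g\cdot u)\dv a\Big)\dd x .
\]
We integrate the last two terms by parts:
\begin{align*}
\int g\cdot(u\cdot\nabla a)\,\dd x&=-\int\partial_jg_i\,a_iu_j\,\dd x,\\
-\int(g\cdot u)\dv a\,\dd x&=\int\partial_jg_i\,u_ia_j\,\dd x+\int g\cdot(a\cdot\nabla u)\,\dd x .
\end{align*}
The matrix $\partial_jg_i$ is symmetric, and so
$\dd P/\dd t=2\int g\cdot(a\cdot\nabla u)\,\dd x$. By \eqref{vort} and
\eqref{point}, we arrive at
\begin{equation}\label{exact}
\frac{\dd}{\dd t}\big(Z^2-2P\big)=-2L(\nabla\sigma),\qquad
L(w):=\int\big(w\cdot(a\cdot\nabla u)+a\cdot(w\cdot\nabla u)\big)\dd x .
\end{equation}

Fix $t$ and split $\sigma=\sigma_\tau+(\sigma-\sigma_\tau)$, where $\tau>0$ will be
chosen shortly. By \eqref{h1}, \eqref{a2} and \eqref{KA},
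\begin{equation}\label{high}
|L(\nabla(\sigma-\sigma_\tau))|\leqslant C\tau^{1/2}A\|a\|_{L^2}Z\leqslant C\tau^{1/2}AZ^3 .
\end{equation}
For the smooth part we add \eqref{I1} and \eqref{I2} with $w=\nabla\sigma_\tau$. The
two terms in which $\nabla^2\sigma_\tau$ is paired with $a\otimes u$ cancel by
symmetry. Also,
\begin{align*}
\int\partial_i\partial_j\sigma_\tau\,u_i(u\cdot\nabla u)_j\,\dd x
&=\frac12\int\partial_i\partial_j\sigma_\tau\,u_k\partial_k(u_iu_j)\,\dd x\\
&=-\frac12\int\partial_i\partial_j\partial_k\sigma_\tau\,u_iu_ju_k\,\dd x .
\end{align*}
Therefore
\[
-L(\nabla\sigma_\tau)=\int\Big(\Delta\sigma_\tau\,a\cdot u+(\nabla\sigma_\tau\times u)\curl a
+\frac13\,\partial_i\partial_j\partial_k\sigma_\tau\,u_iu_ju_k\Big)\dd x .
\]
We have $|\nabla\sigma_\tau|\leqslant K$, $|\curl a|\leqslant K|a|$ and
$\|u\|_{L^3}^3\leqslant C\|u\|_{L^2}^2\|\nabla u\|_{L^2}$. Hence \eqref{h3},
\eqref{energy}, \eqref{a2} and \eqref{KA} give
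\begin{equation}\label{low}
|L(\nabla\sigma_\tau)|\leqslant CAUZ^2+C\tau^{-1/2}AU^2Z .
\end{equation}
With the choice $\tau^{1/2}=U/Z$, the claim \eqref{corrected} follows from
\eqref{exact}--\eqref{low}.

\medskip
\noindent Step 2: The proof of \eqref{main}.

The correction $P$ need not be small compared with $Z^2$. At the times when it may
fail to be small, we use \eqref{a2} in place of \eqref{corrected}. Let
$I=[t_1,t_2]\subset[0,T^*)$ and $R>0$ be such that
\begin{equation}\label{double}
Z(t_1)=R,\qquad Z(t_2)=2R,\qquad R\leqslant Z\leqslant2R\ \text{ on }I.
\end{equation}
Since $K$ is continuous, the set $E=\{t\in I:\ 8C_1UK(t)\leqslant R\}$ is closed. On
$E$ we have $2|P|\leqslant R^2/2$. On $I\setminus E$ we have $R<8C_1UK$, so
\eqref{a2} and \eqref{KA} imply
\begin{equation}\label{off}
\Big|\frac{\dd}{\dd t}Z^2\Big|\leqslant CKR^3\leqslant CUK^2R^2\leqslant CUAR^2 .
\end{equation}
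If $E$ is empty, we integrate \eqref{off} over $I$. Otherwise we integrate the second
inequality of \eqref{corrected} over $[\min E,\max E]$ and \eqref{off} over the rest
of $I$. In both cases,
\[
3R^2=Z(t_2)^2-Z(t_1)^2\leqslant R^2+CUR^2\int_IA\,\dd t .
\]
Thus $U\int_IA\,\dd t\geqslant c_1$ for some $c_1=c_1(\rho_*,\rho^*)>0$.

Suppose that $2^nZ(0)\leqslant Z(t)<2^{n+1}Z(0)$ for an integer $n\geqslant1$. For
$1\leqslant k\leqslant n$, let $t_2^k$ be the first time at which $Z=2^kZ(0)$, and let
$t_1^k$ be the last earlier time at which $Z=2^{k-1}Z(0)$. The intervals
$[t_1^k,t_2^k]\subset[0,t]$ have disjoint interiors, and each of them satisfies
\eqref{double}. It follows that $nc_1\leqslant U\int_0^tA\,\dd t'$, which gives
\eqref{main} with $C_0=(\log2)/c_1$. If $Z(t)<2Z(0)$, there is nothing to prove.

\medskip
\noindent Step 3: Estimates of $\omega$ in $L^4$, $L^8$ and $L^\infty$.

Put $G(t)=1+\int_0^tK^2\dd t'$. In this step and the next we show that the
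conditions
\begin{equation}\label{H}
T^*<\infty,\qquad Z\in L^\infty(0,T^*),\qquad K\in L^{7/4}(0,T^*),\qquad G\in L^2(0,T^*)
\end{equation}
cannot hold together. Assume that they do. In these two steps $C$ may also depend
on the data, on $T^*$ and on the norms in \eqref{H}, but not on $t$.

The flow of $u$ preserves area. Integrating \eqref{vort} along its trajectories, we
obtain
\begin{equation}\label{traj}
\|\omega(t)\|_{L^q}\leqslant\|\omega_0\|_{L^q}+\int_0^tK\|a\|_{L^q}\dd t',
\qquad 2\leqslant q\leqslant\infty .
\end{equation}
By \eqref{divcurl} and the Calder\'on--Zygmund inequality,
\begin{equation}\label{CZ}
\|\nabla a\|_{L^q}\leqslant C\|\omega\|_{L^{2q}}^2+C\|a\times\nabla\sigma\|_{L^q},
\qquad q=2,4 .
\end{equation}
Lemma \ref{acc} gives $\|a\|_{L^2}\leqslant C$, and hence
\[
\|a\|_{L^4}\leqslant C\|a\|_{L^2}^{1/2}\|\nabla a\|_{L^2}^{1/2}
\leqslant C\|\omega\|_{L^4}+CK^{1/2}.
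\]
Both $K$ and $K^{3/2}$ are integrable on $(0,T^*)$. So \eqref{traj} with $q=4$ and
Gronwall's inequality show that $\|\omega\|_{L^4}\leqslant C$.

Let $\kappa=1+K$. We now know that $\|\nabla a\|_{L^2}\leqslant C\kappa$ and
$\|a\|_{L^4}\leqslant C\kappa^{1/2}$, and therefore
\[
\|a\|_{L^8}\leqslant C\|a\|_{L^2}^{1/4}\|\nabla a\|_{L^2}^{3/4}\leqslant C\kappa^{3/4}.
\]
As $K\in L^{7/4}(0,T^*)$, \eqref{traj} with $q=8$ gives $\|\omega\|_{L^8}\leqslant C$.
Then \eqref{CZ} yields $\|\nabla a\|_{L^4}\leqslant C\kappa^{3/2}$, so that
\begin{equation}\label{ainf}
\|a\|_{L^\infty}\leqslant C\|a\|_{L^4}^{1/2}\|\nabla a\|_{L^4}^{1/2}\leqslant C\kappa .
\end{equation}
Using \eqref{traj} with $q=\infty$, we conclude that
\begin{equation}\label{winf}
\|\omega(t)\|_{L^\infty}\leqslant CG(t).
\end{equation}

\medskip
\noindent Step 4: $\nabla u\in L^1(0,T^*;L^\infty)$ under \eqref{H}.

Let $Y=3+\|\nabla\omega\|_{L^4}+\|\nabla\sigma\|_{L^4}+\|\nabla^2\sigma\|_{L^4}$.
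Differentiating \eqref{vort} and $D\sigma=0$, we get
\begin{align*}
|D\nabla\omega|&\leqslant C\big(|\nabla u||\nabla\omega|+K|\nabla a|+|a||\nabla^2\sigma|\big),\\
|D\nabla\sigma|&\leqslant C|\nabla u||\nabla\sigma|,\\
|D\nabla^2\sigma|&\leqslant C\big(|\nabla u||\nabla^2\sigma|+K|\nabla^2u|\big).
\end{align*}
Here $\|\nabla^2u\|_{L^4}\leqslant CY$. Also, \eqref{CZ} and \eqref{ainf} give
\[
\|\nabla a\|_{L^4}\leqslant C+C\|a\|_{L^\infty}\|\nabla\sigma\|_{L^4}\leqslant C\kappa Y.
\]
Integrating along trajectories, we find
\[
Y(t)\leqslant Y(0)+C\int_0^t\big(\|\nabla u\|_{L^\infty}+\kappa^2\big)Y\,\dd t',
\]
and hence
\begin{equation}\label{logY}
\log Y(t)\leqslant CG(t)+C\int_0^t\|\nabla u\|_{L^\infty}\dd t' .
\end{equation}
For every integer $N\geqslant1$, a Littlewood--Paley decomposition and Bernstein's
inequalities (see \cite{BCD}) give
\[
\|\nabla u\|_{L^\infty}\leqslant
C\big(\|\omega\|_{L^2}+N\|\omega\|_{L^\infty}+2^{-N/2}\|\nabla\omega\|_{L^4}\big).
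\]
We take the smallest $N$ with $2^{N/2}\geqslant Y$. By \eqref{winf},
\[
\|\nabla u\|_{L^\infty}\leqslant CG\log Y .
\]
The function $G$ is nondecreasing and integrable on $(0,T^*)$, so Gronwall's
inequality applied to \eqref{logY} shows that $\log Y\leqslant CG$. Consequently
$\|\nabla u\|_{L^\infty}\leqslant CG^2\in L^1(0,T^*)$. This contradicts Lemma
\ref{local}, and \eqref{H} is impossible.

\medskip
\noindent Step 5: The proof of \eqref{rate}.

Let $c_0=1/(8C_0)$, and suppose that $T^*<\infty$ but \eqref{rate} fails. With
constants $C$ that are independent of $t$, we then have
\[
U\int_0^tA\,\dd t'\leqslant C+c_0\log\frac{T^*}{T^*-t},\qquad 0\leqslant t<T^* .
\]
By \eqref{main} and \eqref{KA},
\[
Z(t)\leqslant C(T^*-t)^{-1/8},\qquad G(t)\leqslant C+C\log\frac{T^*}{T^*-t}.
\]
In particular, $G\in L^2(0,T^*)$. On the interval
$I_n=[(1-2^{-n})T^*,(1-2^{-n-1})T^*]$, $n\geqslant0$, H\"older's inequality gives
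\[
\int_{I_n}K^{7/4}\dd t\leqslant|I_n|^{1/8}\Big(\int_{I_n}K^2\dd t\Big)^{7/8}
\leqslant C2^{-n/8}(n+1)^{7/8}.
\]
Summing over $n$, we see that $K\in L^{7/4}(0,T^*)$. Since $Z^2\in L^{7/3}(0,T^*)$,
the product $KZ^2$ is integrable, and \eqref{a2} shows that $Z$ is bounded. All the
conditions in \eqref{H} are now satisfied, which is impossible. Hence \eqref{rate}
holds. The remaining assertions of Theorem \ref{thm1} are immediate consequences of
\eqref{rate}. \qed

\section{The Proof of Theorem \ref{thm2}}

Let $B(t)=[\Delta\rho(t)]$, and suppose that $T^*<\infty$ and $B\in L^1(0,T^*)$. In
this section $C$ may also depend on $U$. By \eqref{h4} we have $K^2\leqslant CB$, so
$K\in L^2(0,T^*)$ and $G$ is bounded. In view of Steps 3 and 4 above, we reach a
contradiction once we show that $Z$ is bounded.

Fix $t$, and set
\[
\tau=(3+Z)^{-2},\qquad w=\frac{\nabla\rho_\tau}{\rho}.
\]
Lemma \ref{heat}, applied to $f=\rho$, gives
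\[
\|w\|_{L^\infty}\leqslant CK,\qquad
\|\nabla w\|_{L^\infty}\leqslant C(1+B)\log(3+Z),\qquad
\|\nabla\sigma-w\|_{L^\infty}\leqslant\frac{CB}{3+Z}.
\]
We use \eqref{point}, Lemma \ref{cancel}, the bound $|\curl a|\leqslant K|a|$ and then
\eqref{energy}, \eqref{a2} and $\|u\|_{L^4}^2\leqslant C\|u\|_{L^2}Z$. This yields
\begin{align*}
\Big|\int\omega\,(a\times w)\,\dd x\Big|
&\leqslant C\big(\|\nabla w\|_{L^\infty}+K^2\big)
\big(\|a\|_{L^2}\|u\|_{L^2}+\|u\|_{L^4}^2Z\big)\\
&\leqslant C(1+B)Z^2\log(3+Z).
\end{align*}
The remaining part of the enstrophy production satisfies
\[
\Big|\int\omega\,\big(a\times(\nabla\sigma-w)\big)\dd x\Big|
\leqslant\frac{CB}{3+Z}\,Z\|a\|_{L^2}\leqslant CBZ^2 .
\]
Multiplying \eqref{vort} by $\omega$ and adding these two bounds, we obtain
\[
\frac{\dd Z}{\dd t}\leqslant C(1+B)Z\log(3+Z).
\]
Thus $\frac{\dd}{\dd t}\log\log(3+Z)\leqslant C(1+B)$, and $Z$ is bounded on $[0,T^*)$.
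This completes the proof of Theorem \ref{thm2}. \qed

\end{document}
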